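# Solitary waves in media with oscillating inclusions: instability, stability and the heteroclinic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper deals with solitary waves in the model of mutually penetrating continua, a quasilinear wave equation coupled to cubic oscillators. The waves form a kink-like and a bell-shaped family, separated by a heteroclinic threshold. We prove that every bell-shaped wave is unstable, for all values of the parameters. Near the threshold, waves of both families have arbitrarily many unstable eigenvalues. Kink-like waves of small amplitude are spectrally stable. All the instabilities found persist in the nonlinear model.

**Keywords:** hyperbolic equations, solitary waves, Evans function, instability

## Introduction

A medium with internal resonators can be described by two interpenetrating continua [1, 2]. The cubic version of this model was studied by Skurativskyi and Danylenko [3] and by Makarenko, Popov and Skurativskyi [4], who use it as a leading example of second order quasilinear models. These works found the two families of solitary waves and the threshold between them, and examined the dynamics by finite differences. The analytical stability studies [5, 6] concern a different, hydrodynamic model. To our knowledge, no theorem on the stability or instability of the waves of [3, 4] has been available.

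Two features obstruct the standard methods. The energy in the moving frame has infinitely many positive and negative directions, so the theory of [7] does not apply. Moreover, linear waves run both faster and slower than the solitary wave, so an exponential weight cannot move the continuous spectrum off the imaginary axis as it does in [8, 9].

This paper settles the stability question for the whole bell-shaped family, and for the kink-like family at small amplitude and near the threshold. The main step is a comparison of the linearized solutions with the translation mode on a half-line. The long-wave limit in Section 4 follows Pego and Weinstein [8, 9], and Section 5 uses Grenier's method [10].

## 1. Solitary waves of the model and their spectral problem

The model of [3, 4] is
$$\rho u_{tt}=(e_1u_x+e_3u_x^3)_x-m\rho w_{tt},\qquad w_{tt}+\omega^2(w-u)+\delta(w-u)^3=0,$$
where $\rho,m,e_1,e_3,\omega>0$ and $\delta\in\mathbb R$. Rescaling gives $\rho=e_1=e_3=\omega=1$. It multiplies $\delta$ by $e_1^2/(\rho e_3\omega^4)$ and speeds by $\sqrt{\rho/e_1}$. Thus we study
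$$u_{tt}=(u_x+u_x^3)_x-m\Phi(u-w),\qquad w_{tt}=\Phi(u-w),\qquad \Phi(z)=z+\delta z^3. \tag{1}$$

### 1.1. Two families of homoclinic loops

We first recall the waves found in [3, 4]. Let $u=U(s)$, $w=W(s)$, $s=x+Dt$, $D>0$, and let $R=U'$, $Y=W'$, $Z=U-W$ vanish at infinity. Put
$$Q^2=(1+m)D^2-1,\qquad a=1+3R^2,\qquad A=a-D^2,\qquad b=1+3\delta Z^2 .$$
Then
$$mD^2Y=(1-D^2+R^2)R,\qquad AR'=mD^2Y'=m\Phi(Z),\qquad Z'=R-Y=\frac{R(Q^2-R^2)}{mD^2}. \tag{2}$$
The origin of the $(R,Z)$ plane is a saddle exactly when
$$D_0:=(1+m)^{-1/2}<D<1,$$
which we assume throughout. Its exponents are $\pm\kappa$, where $\kappa=Q/(D\sqrt{1-D^2})$. The separatrices satisfy
$$\frac{Z^2}{2}+\frac{\delta Z^4}{4}=\frac1{m^2D^2}\int_0^R r(Q^2-r^2)(1-D^2+3r^2)\,dr .$$
The right side has maximum $Q^4/(4m)$ at $R=Q$. For $\delta<0$, the left side has maximum $1/(4|\delta|)$ at $Z_*=|\delta|^{-1/2}$. Comparing the two gives the threshold
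$$\delta_0(D)=-m/Q^4 .$$
We follow the separatrix in the first quadrant and put the centre of the wave at $s=0$.

**Kink-like waves ($\delta>\delta_0$).** Here $R$ increases on $s<0$ to a value $R(0)>Q$. The functions $R,Y$ are even and $Z$ is odd.

**Bell-shaped waves ($\delta<\delta_0$).** Here $0<R<Q$ and $R>Y>0$ on $s<0$, while $Z$ increases to $Z(0)=\sqrt2Z_*$. The functions $R,Y$ are odd and $Z$ is even.

At $\delta=\delta_0$ the separatrix ends at the saddle $(Q,Z_*)$. For both families $a$ and $b$ are even, and $A>0$.

### 1.2. Statement of the results

In the moving frame, the vector $\mathbf y=(u_x,u_t,w_t,u-w)$ satisfies a first order hyperbolic system with symmetrizer $\operatorname{diag}(1+3u_x^2,1,1,1)$. The wave is its steady solution $\mathbf y_0$. Let $\mathcal L$ be the linearization at $\mathbf y_0$, acting in $L^2(\mathbb R)^4$. The wave is *spectrally stable* if the spectrum of $\mathcal L$ lies on the imaginary axis.

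**Theorem.** *Fix $m>0$.*

**(a)** *For every $D\in(D_0,1)$ and every $\delta<\delta_0(D)$, the operator $\mathcal L$ has a positive eigenvalue.*

**(b)** *Let $D_*\in(D_0,1)$, $a_*=3(1+m)D_*^2-2$, and*
$$0<\gamma<\gamma_*:=\sqrt{2(1+m)}\,\bigl(1-D_*/\sqrt{a_*}\bigr).$$
*As $(D,\delta)\to(D_*,\delta_0(D_*))$ through waves of either family, the number of eigenvalues with $\operatorname{Re}\lambda>\gamma$, counted with multiplicity, tends to infinity.*

**(c)** *For every $\delta\in\mathbb R$ there is $D_1>D_0$ such that all waves with $D_0<D<D_1$ are spectrally stable.*

**(d)** *Suppose $\mathcal L$ has an eigenvalue with positive real part, and let $k\ge2$ be an integer. Then there is $\varepsilon_0>0$ such that classical solutions starting arbitrarily close to $\mathbf y_0$ in $H^k$ can reach $L^2$ distance at least $\varepsilon_0$ from all translates of $\mathbf y_0$.*

### 1.3. The Evans function on a half-line

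We now use $u,w$ for the perturbations and put $\zeta=u-w$. For $\lambda\ne0$ the eigenvalue problem is equivalent to
$$T^2u=(au')'-mb\zeta,\qquad T^2w=b\zeta,\qquad T=\lambda+D\partial_s. \tag{3}$$
Indeed, $u$ is recovered from the first two components of an eigenvector as $(y_2-Dy_1)/\lambda$. With $p=Au'-\lambda Du$ and $v=Tw$, we obtain a system for $\phi=(u,p,w,v)$:
$$Au'=p+\lambda Du,\quad p'=\frac{\lambda(a\lambda u+Dp)}{A}+mb\zeta,\quad Dw'=v-\lambda w,\quad Dv'=b\zeta-\lambda v. \tag{4}$$
For constant $a$ and $b\neq0$, the exponents $\mu$ of (4) satisfy
$$T^2\bigl(T^2+(1+m)b\bigr)=a\mu^2(T^2+b),\qquad T=\lambda+D\mu. \tag{5}$$
Each root has a single eigenvector, with $w=bu/(T^2+b)$.

If $b>0$ and $\mu$ is imaginary, then (5) gives $T^2\le0$, so $\lambda$ is imaginary. As $\lambda\to\infty$, the ratios $\mu/\lambda$ tend to $1/(\pm\sqrt a-D)$ and to $-1/D$ (twice). Hence, for $b>0$ and $\operatorname{Re}\lambda>0$, one root has positive real part and three have negative real part. Denote the former, at $a=b=1$, by $\mu_+(\lambda)$.

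It follows that $\lambda-\mathcal L$ is Fredholm of index zero for $\operatorname{Re}\lambda>0$ [11]. The reflection $s\mapsto-s$ makes the spectrum symmetric under $\lambda\mapsto-\lambda$. So only eigenvalues in the right half-plane need to be considered.

Let $\phi_\lambda$ be the Jost solution, normalized by $u\sim e^{\mu_+s}$ as $s\to-\infty$. It solves the usual Volterra equation. Wherever $\mu_+$ is simple and has the largest real part, $\phi_\lambda$ is analytic in $\lambda$ and continuous with respect to integrable changes of the coefficients [11]. This includes a neighbourhood of $\lambda=0$. At $\lambda=0$ we have $\mu_+=\kappa$ and $(u,w)=c(R,Y)$ with $c>0$. Define
$$E(\lambda)=(up-mDwv)\big|_{s=0}.$$

**Lemma 1.** *A number with $\operatorname{Re}\lambda>0$ is an eigenvalue if and only if $E(\lambda)=0$.*

*Proof.* Take two solutions $\phi,\tilde\phi$ of (4), and put $\hat\phi(s)=\tilde\phi(-s)$. Since $a,b$ are even, both $u\hat p+p\hat u$ and $mD(w\hat v+v\hat w)$ have derivative $mb(u\hat w-w\hat u)$. Their difference is therefore constant, and at $s=0$ it is a nondegenerate symmetric bilinear form.

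The constant vanishes if $\tilde\phi=\phi_\lambda$ and $\phi$ decays at $+\infty$. Such $\phi$ form a three-dimensional space, which is thus the orthogonal complement of $\phi_\lambda$. So $\phi_\lambda$ decays at $+\infty$ exactly when it is orthogonal to itself, that is, when $2E=0$. ∎

Thus $E$ is an Evans function, and multiplicities are the orders of its zeros.

**Lemma 2.** *There is $\lambda_+$ such that, for real $\lambda\ge\lambda_+$, the Jost solution satisfies*
$$u>0,\qquad D\le\frac{p}{\lambda u}\le2\max\sqrt a,\qquad |w|\le u/\lambda,\qquad |v|\le u \tag{6}$$
*for all $s$. In particular, $E(\lambda)$ is positive and comparable to $\lambda u(0)^2$. The number $\lambda_+$ is uniform when $a,b$ are bounded and $D$ stays away from $1$.*

*Proof.* Put $\xi=p/(\lambda u)$, $\hat w=w/u$, $\hat v=v/u$ and $g=u'/u=\lambda(\xi+D)/A$. Then
$$\xi'=\frac{\lambda(a-\xi^2)}A+\frac{mb(1-\hat w)}\lambda,\quad D\hat w'=\hat v-(\lambda+Dg)\hat w,\quad D\hat v'=b(1-\hat w)-(\lambda+Dg)\hat v .$$
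For large $\lambda$ this field points inward on every face of the box (6), and $g>0$ in the box. At $s=-\infty$ we have $\xi=1+o(1)$, $\hat w=O(\lambda^{-2})$ and $\hat v=O(\lambda^{-1})$, which is an interior point. ∎

## 2. Instability of the bell-shaped waves

We prove part (a). Put $F=\Phi(Z)=D^2Y'=AR'/m$, so that $F'=b(R-Y)$. For the Jost solution, define
$$\eta=\int_{-\infty}^s b\zeta,\qquad S_1=2\lambda Du+\lambda^2\int_{-\infty}^su,\qquad S_2=2\lambda Dw+\lambda^2\int_{-\infty}^sw .$$
Integrating (3) gives
$$Au'=m\eta+S_1,\qquad D^2w'=\eta-S_2. \tag{7}$$
We compare the Jost solution with the translation mode $(R,Y)$ through three Wronskians:
$$M=uY-wR,\qquad V=\eta(R-Y)-\zeta F,\qquad K=\eta Y-wF .$$
For either family, (2) and (7) give
$$V'=-F\Bigl(\frac{S_1}{A}+\frac{S_2}{D^2}\Bigr),\qquad K'=bM+\frac{FS_2}{D^2}. \tag{8}$$

For a bell-shaped wave, $Z$ increases on $s<0$. Hence there are $s_b<s_*<0$ such that, on this half-line, $b$ changes sign only at $s_b$ and $F$ only at $s_*$. Both pass from positive to negative values, and $F(0)<0$.

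**Lemma 3.** *For every $\lambda>0$, the function $w$ has a first zero $s_0\in(s_b,0)$, and $u>0$ on $(-\infty,s_0]$. If also $u\ge0$ on $[s_0,s_1]$, where $s_1\le0$, then $w<0$ and $v<0$ on $(s_0,s_1]$.*

*Proof.* As $s\to-\infty$, $w/u\to1/(T^2+1)>0$, where $T=\lambda+D\mu_+>D\mu_+$. By (5) and (2),
$$\frac m{T^2+1}=\frac{\mu_+^2}{T^2}-1<\frac1{D^2}-1=m\lim_{s\to-\infty}\frac YR .$$
So $w$ and $M$ are positive near $-\infty$. Let $(-\infty,s_0)$, with $s_0\le0$, be the largest interval on which both are positive. On it $u>wR/Y>w$, so $\zeta>0$. Also $S_1,S_2>0$ up to and including $s_0$.

By (8), $V<0$ on $(-\infty,\min(s_0,s_*)]$. If $s_0\ge s_*$, then $V(s_*)<0$ and $F(s_*)=0$ give $\eta(s_*)<0$, and so $K(s_*)<0$. Both terms of $K'$ are negative on $(s_*,s_0)$. Thus
$$V(s_0)<0\ \text{ if } s_0\le s_*,\qquad K(s_0)<0\ \text{ if } s_0\ge s_*. \tag{9}$$
The case $s_0=0$ is impossible, since $Y(0)=0$ would give $K(0)=-w(0)F(0)\ge0$.

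Suppose that $M(s_0)=0$. Then $(u,w)=f(R,Y)$ at $s_0$ for some number $f$. At that point
$$V=(\eta-fF)(R-Y),\qquad K=(\eta-fF)Y,$$
so (9) yields $\eta-fF<0$. Using (7) and $mD^2Y-AR=-2R^3$, we find at $s_0$
$$M'=Y(u'-fR')-R(w'-fY')=-\frac{2R^3}{AD^2}(\eta-fF)+\frac{YS_1}A+\frac{RS_2}{D^2}>0 .$$
This is impossible at a first zero of $M$. Hence $M(s_0)>0$. Consequently $w(s_0)=0$, $u(s_0)>0$ and $v(s_0)=Dw'(s_0)\le0$.

Finally, (4) gives
$$D(e^{\lambda s/D}v)'=e^{\lambda s/D}b\zeta,\qquad D(e^{\lambda s/D}w)'=e^{\lambda s/D}v .$$
If $s_0\le s_b$, the first identity would give $v(s_0)>0$. So $s_0>s_b$. Beyond $s_0$ we have $b<0$, and the two identities give $v<0$ and $w<0$ up to and including the first zero of $\zeta$. Such a zero cannot occur where $u\ge0$. ∎

*Proof of part (a).* The set of $\lambda>0$ for which $u>0$ on $(-\infty,0]$ is open. By Lemma 2 it has an unbounded component $(\lambda_1,\infty)$.

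Suppose $\lambda_1>0$. At $\lambda=\lambda_1$ the function $u$ is nonnegative on $(-\infty,0]$ and vanishes at some $s_1\in(s_0,0]$. If $s_1<0$, then $u=u'=0$ there. Equation (3) and Lemma 3 then give $Au''=mb\zeta<0$, which is impossible at a minimum. Hence $u(0)=0$ and
$$E(\lambda_1)=-mDw(0)v(0)<0 .$$

Suppose $\lambda_1=0$. Then $u(0)>0$ and $w(0)v(0)>0$ for all $\lambda>0$, by Lemma 3. As $\lambda\to0$, we have $p(0)\to cmF(0)<0$. Hence $E<0$ for small positive $\lambda$.

In both cases $E$ takes a negative value on the positive axis. By Lemma 2 it has a positive zero. ∎

## 3. Waves near the heteroclinic threshold

We prove part (b). Near the threshold the wave has a long plateau on which $a\approx a_*$ and $b\approx-2$. Accumulation of eigenvalues caused by a plateau is known from Sandstede and Scheel [12] under nondegeneracy hypotheses. We avoid such hypotheses by a normal family argument, of the kind used for zeros of partition functions [13].

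Take a sequence of waves approaching the threshold point. Let $s=-L$ be the first point where $Z=Z_*/2$. The phase portrait gives the following facts.

- We have $L\to\infty$.
- After a shift by $L$, the profiles on $s\le-L$ converge to the heteroclinic orbit, with uniformly exponential tails.
- If $s\in[-L,0]$ recedes from both ends of this interval, then $(a,b)\to(a_*,-2)$. This is because the limiting separatrices spend only a finite time outside any neighbourhood of the saddle $(Q,Z_*)$.

Multiply $\phi_\lambda$ by $e^{\mu_+L}$, and let $E_n$ be the corresponding Evans functions. Then $\phi_\lambda(-L)$ converges to a nonzero vector, locally uniformly in $\lambda$. Gronwall's inequality gives $|E_n|\le e^{CL}$ on compact subsets of $\operatorname{Re}\lambda>0$.

Enlarge $\lambda_+$ so that $\lambda_+>\sqrt{2(1+m)}$ and so that, for $\lambda\ge\lambda_+$, equation (5) with $(a,b,D)=(a_*,-2,D_*)$ has one positive root $\mu_*(\lambda)$ and three roots with negative real part. We claim that
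$$\frac{\ln E_n(\lambda)}{2L}\to\mu_*(\lambda)\qquad(\lambda\ge\lambda_+). \tag{10}$$

By Lemma 2, $g=u'/u$ lies between two positive constants, and $\ln E_n=2\int_{-L}^0g\,ds+O(1)$. Let $s_n\in[-L,0]$ recede from both ends. Every subsequential limit of $\phi_\lambda(s_n+\cdot)/u(s_n)$ solves the constant plateau system and satisfies (6). It therefore decays at $-\infty$ and is a multiple of the mode $e^{\mu_*s}$. Thus $g(s_n)\to\mu_*$, which proves (10).

Let $\mathbb D$ be the open disc with diameter $(\gamma,\lambda_++1)$. Suppose that, along a subsequence, the number of zeros of $E_n$ in $\mathbb D$ is bounded. We may assume that these zeros converge. Let $B_n$ be their Blaschke product, chosen real on the diameter and positive on $(\lambda_+,\lambda_++1)$. The functions
$$h_n=\frac1{2L}\log\frac{E_n}{B_n}$$
are holomorphic in $\mathbb D$, and we choose them real on the diameter. Their real parts are bounded above, by the maximum principle. By (10), they converge to $\mu_*$ at all but finitely many points of $(\lambda_+,\lambda_++1)$. The theorems of Montel and Vitali give a holomorphic limit $h$ in $\mathbb D$.

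By analytic continuation, the real functions $h$ and $T=\lambda+D_*h$ satisfy
$$a_*h^2(T^2-2)=T^2\bigl(T^2-2(1+m)\bigr)$$
on the whole diameter. This equation has no real solution with $2\le T^2<2(1+m)$. Since $T>\sqrt{2(1+m)}$ near $\lambda_+$, continuity gives $T\ge\sqrt{2(1+m)}$ on the whole diameter. The equation then implies $|h|\le T/\sqrt{a_*}$, and so
$$\lambda=T-D_*h\ge T\bigl(1-D_*/\sqrt{a_*}\bigr)\ge\gamma_* .$$
This is false for $\gamma<\lambda<\gamma_*$. Part (b) follows. ∎

## 4. Stability of the waves of small amplitude

We prove part (c). Let $D\downarrow D_0$. The wave is then kink-like, $\kappa\to0$, $D-D_0=O(\kappa^2)$ and $Q^2/\kappa^2\to mD_0^4$. Put
$$X=\kappa s,\qquad R=Q\hat R,\qquad Z=(1-D^2)\kappa Q\hat Z/m .$$
System (2) becomes a regular perturbation of $\hat R_X=\hat Z$, $\hat Z_X=\hat R-\hat R^3$. Consequently $\hat R\to\sqrt2\operatorname{sech}X$, and
$$|a-1|\le C\kappa^2e^{-|X|},\qquad |b-1|\le C\kappa^4e^{-|X|},\qquad |a'|+|b'|\le C\kappa^3e^{-|X|}. \tag{11}$$

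Suppose that there are eigenvalues $\lambda_n$ with $\operatorname{Re}\lambda_n>0$ along a sequence $D_n\downarrow D_0$. After passing to a subsequence, $\lambda_n$ tends to infinity or to a finite limit. We exclude every possibility.

We repeatedly use one consequence of variation of constants. If $y'=\mathbb Ay$ has an exponential dichotomy with Green's function bounded by $\Gamma$, and $y'=(\mathbb A+\mathbb B)y$ has a nonzero bounded solution, then
$$\Gamma\,\|\mathbb B\|_{L^1}\ge1. \tag{12}$$

### 4.1. High frequencies and regular points

**High frequencies.** Let $|\lambda_n|\to\infty$. The four roots of (5) are then simple. Two have $\mu/\lambda\to1/(\pm\sqrt a-D)$, and two have $T\to\pm i\sqrt b$. In the coordinates $(\lambda u,p,w,v)$, the implicit function theorem gives eigenvectors that are analytic in $(1/\lambda,a,b,D)$. At $1/\lambda=0$ they equal
$$(1,\pm\sqrt a,0,0),\qquad(0,0,1,\pm i\sqrt b).$$
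In this $s$-dependent basis, (4) is diagonal up to a term $O(|a'|+|b'|)$. The real part of each diagonal entry has a fixed sign, so $\Gamma\le C$. Now (11) contradicts (12).

**The dispersion curves.** At $a=b=1$, put $\mu=ik$, $\lambda=i\nu$ and $\Omega=\nu+Dk$. Equation (5) becomes $k^2=\Omega^2\bigl(1+m/(1-\Omega^2)\bigr)$. It has two acoustic branches $\pm\Omega_a(k)$, with $\Omega_a$ odd and $|\Omega_a|<1$. It also has two optical branches $\pm\Omega_o(k)$, with $\Omega_o$ even and $\Omega_o>|k|$. For $k,\Omega>0$,
$$\frac{dk}{d\Omega}=\frac{1+m(1-\Omega^2)^{-2}}{\sqrt{1+m(1-\Omega^2)^{-1}}}.$$
This shows that $0<\Omega_a'<D_0$ for $k\neq0$. It also shows that, for $k>0$, $\Omega_o''>0$ and $\Omega_o'$ increases from $0$ to $1$.

Let $k_e>0$ be defined by $\Omega_o'(k_e)=D_0$, and put $\nu_e=\Omega_o(k_e)-D_0k_e>0$. At $D=D_0$, multiple imaginary roots of (5) occur only for $\lambda=0$ and $\lambda=\pm i\nu_e$.

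**Regular points.** Let $\lambda_n$ have any other finite limit. The roots that approach the imaginary axis have simple limits, so the Green's functions of the systems with $a=b=1$ are uniformly bounded. By (11) the perturbation has $L^1$ norm $O(\kappa)$, contradicting (12).

### 4.2. The edge of the optical band

By conjugation it suffices to consider $\lambda_n\to i\nu_e$. The limiting equation (5) has the double root $ik_e$ and two simple acoustic roots. The acoustic roots have negative real part at $\lambda_n$, because their group velocities are less than $D_0$.

Write the other two roots as $\mu_c\pm\sqrt\chi$, with $\mu_c,\chi$ analytic in $(\lambda,D,a,b)$. At $b=1$, the optical branch is $\Omega_o(\sqrt a\,k)$. Expanding it at $k_e$ gives, at the limit point,
$$\partial_\lambda\chi=\frac{2i}{\Omega_o''(k_e)}\ne0,\qquad \partial_a\chi=\frac{k_eD_0}{\Omega_o''(k_e)}>0 .$$
The double root has only one eigenvector. Hence there is a basis, analytic in the parameters, in which the frozen matrix of (4) is
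$$\begin{pmatrix}\mu_c&1\\ \chi&\mu_c\end{pmatrix}\oplus\operatorname{diag}(\mu_3,\mu_4).$$
Using this basis along the wave, we obtain $y'=(\mathbb A_n+\mathbb B)y$, where $\mathbb A_n$ is the displayed matrix at $a=b=1$. By (11),
$$|\mathbb B|\le C\kappa^2e^{-|X|},\qquad \kappa^{-2}\mathbb B_{21}\to c_0\operatorname{sech}^2X,\qquad c_0>0 .$$
From now on $\mu_c,\chi$ refer to $\mathbb A_n$. Choose $\theta=\sqrt\chi$ so that $\operatorname{Re}(\mu_c+\theta)>0>\operatorname{Re}(\mu_c-\theta)$.

Normalize the eigenfunction by $\sup e^{-|X|/2}|y|=1$. Integrate the equation for $y_2+\theta y_1$ from $+\infty$, and those for $y_2-\theta y_1$, $y_3$, $y_4$ from $-\infty$. This gives
$$|y_2\pm\theta y_1|\le C\kappa\min(1,e^{\mp X/2}),\qquad |y_3|+|y_4|\le C\kappa .$$
It follows that $y_2=O(\kappa)$, that $\sup e^{-|X|/2}|y_1|\to1$, and that $\theta=O(\kappa)$. Since $\partial_\lambda\chi\neq0$, we get $\lambda_n-i\nu_e=O(\kappa^2)$, and therefore $\mu_c=ik_e+O(\kappa^2)$.

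The functions $\psi_n(X)=e^{-ik_es}y_1$ satisfy $|\psi_n'|\le C+C\kappa e^{|X|/2}$. Their weighted suprema are therefore attained in a bounded interval. Along a subsequence, $\theta/\kappa\to\vartheta$ with $\operatorname{Re}\vartheta\ge0$, and $\psi_n\to\psi\not\equiv0$ locally uniformly. The limit satisfies
$$\psi''=(\vartheta^2+c_0\operatorname{sech}^2X)\psi,\qquad|\psi'|\le C,\qquad|\psi'\pm\vartheta\psi|\le Ce^{\mp X/2}.$$
Multiplying by $\bar\psi$ and integrating, we obtain, as $\ell\to\infty$,
$$\int_{-\ell}^\ell\Bigl(|\psi'|^2+(\vartheta^2+c_0\operatorname{sech}^2X)|\psi|^2\Bigr)dX+\vartheta\bigl(|\psi(\ell)|^2+|\psi(-\ell)|^2\bigr)\to0 .$$
If $\vartheta=0$, this forces $\psi=0$. Otherwise multiply by $\bar\vartheta$ and take real parts. If $\operatorname{Re}\vartheta>0$, we again get $\psi=0$. If $\vartheta$ is imaginary, we get $\psi,\psi'\to0$ at infinity, and then $\psi=0$ because the potential is integrable. Each case is a contradiction.

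### 4.3. Long waves

It remains to consider $\lambda_n\to0$. Put $J=p-mDv-\lambda D(u+mw)$. System (4) becomes
$$Au'=mDv+\lambda D(2u+mw)+J,\qquad Dv'=b\zeta-\lambda v,\qquad J'=\lambda^2(u+mw),$$
$$\zeta'=\frac{Q^2-3R^2}{AD}\,v+\lambda\,\frac{D^2(2u+mw)+Aw}{AD}+\frac JA .$$
For small $\epsilon\ge\kappa$, put $X=\epsilon s$ and $\lambda=\epsilon^3\Lambda$, and use the unknowns $(u,\,v/\epsilon,\,\zeta/\epsilon^2,\,J/\epsilon^4)$. For bounded $\Lambda$, the coefficients differ by $o(1)$ from those of the system
$$u_{XXX}=\frac{Q^2-3R^2}{mD_0^4\epsilon^2}\,u_X+c_1\Lambda u,\qquad (J/\epsilon^4)_X=0,\qquad c_1=\frac{2(1+m)}{mD_0^3}, \tag{13}$$
in which $v/\epsilon=D_0u_X$ and $\zeta/\epsilon^2=D_0^2u_{XX}$. The nonconstant part of the exact coefficients is $O(\kappa^2\epsilon^{-2}e^{-\kappa|s|})$.

**The range $|\lambda_n|/\kappa^3\to\infty$.** Take $\epsilon=|\lambda_n|^{1/3}$. Along a subsequence, the constant part converges to a matrix with four simple eigenvalues, namely $0$ and the cube roots of $c_1\Lambda$, where $|\Lambda|=1$. The remainder has norm $O(\kappa/\epsilon)$ in $L^1(dX)$. This contradicts (12).

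**The range $\lambda_n=O(\kappa^3)$.** Take $\epsilon=\kappa$. The first equation of (13) tends to
$$u_{XXX}=(1-6\operatorname{sech}^2X)u_X+c_1\Lambda u .$$
For $\operatorname{Re}\Lambda\ge0$, the cubic $\mu^3-\mu=c_1\Lambda$ has exactly one root $\mu$ with positive real part, and this root is simple. The Jost solutions therefore converge, uniformly near each such $\Lambda$. Direct substitution identifies the limit as
$$u=e^{\mu X}\,\frac{\mu^2+1-2\mu\tanh X}{(\mu+1)^2}.$$
Since $E=u\,[J+\lambda D(u+mw)]+mD\zeta v$ at $s=0$, we find
$$\frac{E(\kappa^3\Lambda)}{mD_0^4\kappa^3}\to\Bigl(u_Xu_{XX}+\frac{c_1\Lambda}2u^2\Bigr)\Big|_{X=0}=\frac{\mu(3\mu^2-1)(\mu-1)^2}{2(\mu+1)^2}. \tag{14}$$
Here $3\mu^2-1\neq0$ because the root is simple. So the only zero of (14) in the closed right half-plane is a double zero at $\Lambda=0$.

For every kink-like wave, $E$ itself has at least a double zero at the origin. To see this, recall that $F(0)=0$ and $(u,w)=c(R,Y)+O(\lambda)$. Integrating the first identity in (8) gives, at $s=0$,
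$$m\eta(R-Y)=-c\lambda D(R^2+mY^2)+O(\lambda^2).$$
Also $\eta(0)=O(\lambda)$, and (7) gives
$$E=m\eta\zeta+\lambda D(u^2+mw^2)+O(\lambda^2)=O(\lambda^2).$$
By Hurwitz's theorem, the rescaled functions in (14) have no further zeros near any limit point of $\lambda_n/\kappa^3$. This last contradiction proves part (c). ∎

## 5. Growth of perturbations in the nonlinear model

We prove part (d) by Grenier's construction [10]. The $L^2$ energy estimate bounds the real parts of the eigenvalues. Choose an eigenvalue $\lambda$ whose real part $\beta$ exceeds half their supremum. Then $j\lambda+l\bar\lambda$ belongs to the resolvent set whenever $j,l\ge0$ and $j+l\ge2$.

Let $\mathbf y_{10}=\overline{\mathbf y_{01}}$ be an eigenfunction, real if $\lambda$ is real. Solving successive resolvent equations gives $\mathbf y_{jl}\in H^\infty$ such that the real function
$$\mathbf y^{\rm ap}=\mathbf y_0+\sum_{1\le j+l\le N}\varepsilon^{j+l}e^{(j\lambda+l\bar\lambda)t}\,\mathbf y_{jl}$$
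satisfies the nonlinear system with an $H^k$ error $O(\tau^{N+1})$. Here $\tau=\varepsilon e^{\beta t}\le1$.

Let $\mathbf y$ be the exact solution with the same initial value, and put $d=\mathbf y-\mathbf y^{\rm ap}$. The standard theory of symmetrizable systems [14] gives existence and, in an equivalent $H^k$ norm, the estimate
$$\frac{d}{dt}\|d\|\le C_k\|d\|+C_{k,N}\tau^{N+1}.$$
These hold as long as $\|d\|\le1$ and $\|\mathbf y^{\rm ap}-\mathbf y_0\|_{H^{k+1}}\le1$. The constant $C_k$ does not depend on $N$. Choose $N\ge1$ with $(N+1)\beta>C_k$. Then $\|d\|\le C\tau^{N+1}$ until $\tau$ reaches a small value $\tau_0$, independent of $\varepsilon$. At that time
$$\mathbf y-\mathbf y_0=2\tau_0\operatorname{Re}\bigl(e^{it\operatorname{Im}\lambda}\mathbf y_{10}\bigr)+O(\tau_0^2).$$

The operator $\mathcal L$ is invertible on the real span of $\operatorname{Re}\mathbf y_{10}$ and $\operatorname{Im}\mathbf y_{10}$, whereas $\mathcal L\mathbf y_0'=0$. This span is therefore transversal to the curve of translates of $\mathbf y_0$. For small $\tau_0$, the $L^2$ distance from $\mathbf y$ to that curve is at least a fixed multiple of $\tau_0$. Letting $\varepsilon\to0$ proves part (d). ∎

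## 6. Conclusion

The threshold of [3, 4] has a dynamical meaning: every solitary wave beyond it is linearly and nonlinearly unstable. In the original variables, these are all the waves with
$$\delta<-\frac{m\rho e_3\omega^4}{\bigl((1+m)\rho D^2-e_1\bigr)^2}.$$
They include the bell-shaped wave displayed in [4] for $D=0.9$ and $\delta=-2.7$.

For fixed $\delta<-1/m$ in (1), the threshold speed is given by $(1+m)D_*^2=1+\sqrt{m/|\delta|}$. The waves are spectrally stable just above $D_0$, unstable just below $D_*$, and unstable throughout $(D_*,1)$. Thus stability is lost within the kink-like family, before the profile changes its type.

We have not determined the stability of kink-like waves of intermediate amplitude. The nonlinear stability of small waves and the destructive collisions observed in [3, 4] also remain open.
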